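# An entropy proof of the Milakis–Pipher–Toro perturbation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milakis, Pipher and Toro proved that, in a chord arc domain, a small Carleson perturbation of an elliptic operator changes the local reverse Hölder constants of the Poisson kernel only slightly. We give a short proof that uses no earlier perturbation theorem and no square function estimate. The main step is a bound for the relative entropy of two elliptic measures, obtained by taking the logarithm of a solution and completing a square.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded chord arc domain containing $0$. This means that $\Omega$ is an NTA domain whose surface measure $\sigma$ is Ahlfors regular. All coefficient matrices are real, symmetric and measurable, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. A constant is *structural* if it depends only on $n,\lambda,\Lambda$ and the chord arc constants.

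For $Q\in\partial\Omega$ put $\Delta(Q,r)=B(Q,r)\cap\partial\Omega$ and $T(Q,r)=B(Q,r)\cap\Omega$. Let $\delta(X)=\operatorname{dist}(X,\partial\Omega)$. For $i=0,1$, let $\omega_i$ and $g_i$ be the elliptic measure and Green function of $L_i=\operatorname{div}A_i\nabla$ with pole $0$, and let $k_i=d\omega_i/d\sigma$. Set $E=A_1-A_0$ and

$$a(X)=\sup_{B(X,\delta(X)/2)}|E|,\qquad \kappa(r)=\sup_{Q\in\partial\Omega,\ s\le r}\Big(\frac1{\sigma(\Delta(Q,s))}\int_{T(Q,s)}\frac{a^2}{\delta}\,dX\Big)^{1/2}.$$

We write $\langle f\rangle_{S,\nu}$ for the $\nu$-average of $f$ over $S$. On a given surface ball $\Delta$ we put

$$\|f\|_{p,\Delta}=\langle|f|^p\rangle_{\Delta,\sigma}^{1/p},\qquad \hat k_i=k_i/\langle k_i\rangle_{\Delta,\sigma}.$$

We say that $\omega_0\in B_q(\sigma)$ with constant $K$ if $\omega_0\ll\sigma$ and $\|\hat k_0\|_{q,\Delta}\le K$ for every $\Delta$.

### Previous results

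In Lipschitz domains, Dahlberg [D] proved that $B_q(\sigma)$ is preserved if $\kappa(0+)=0$. Fefferman, Kenig and Pipher [FKP] proved that $A_\infty(\sigma)$ is preserved if $\kappa(\infty)<\infty$. Escauriaza [E] proved that the property $\log k\in\mathrm{VMO}$ is preserved if $\kappa(0+)=0$.

Milakis, Pipher and Toro extended Escauriaza's work to chord arc domains. Their main theorem [MPT2, Theorem 3.5] gives $\eta_0>0$, $q_0>2$ and $\beta,\gamma,C>0$ such that, if $\kappa(\infty)<\eta_0$ and $\omega_0\in B_{q_0}(\sigma)$, then

$$\|\hat k_1\|_{2,\Delta}\le\|\hat k_0\|_{2,\Delta}+Cr^\gamma+C\kappa(r^\beta),\qquad \Delta=\Delta(Q,r).\tag{1}$$

Their proof first uses the perturbation theorem of [MPT1] and Gehring's lemma to obtain reverse Hölder bounds for all the operators $(1-t)L_0+tL_1$. It then differentiates the Poisson kernel in $t$. The derivative is estimated using dyadic cubes, tent space inequalities, and the comparison of square functions with nontangential maximal functions.

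Later work [CHM, CHMT, AHMT, FP] generalized, and in part simplified, the theorems on preservation of $A_\infty$ and $B_q$. I know of no other proof of (1). The recent paper [LYYYZ], which shows that $\kappa(0+)=0$ is not necessary for the VMO conclusion, refers to [E, MPT2] for sufficiency.

### What is new

The contribution is a direct proof of (1) that needs none of those tools. It also gives a stronger statement. Let $\alpha\in(0,1)$ and $M\ge2$ be the structural constants of the boundary Harnack principle (F3) below, and put

$$\varepsilon(r)=r^{\alpha/2}+\kappa(\sqrt r).$$

**Theorem A.** *Let $1<p<q<\infty$ and let $\omega_0\in B_q(\sigma)$ with constant $K$. There are $\eta,C>0$, depending only on $p,q,K,\operatorname{diam}\Omega$ and the structural constants, with the following property. If $\kappa(\infty)\le\eta$, then $\omega_1\ll\sigma$, and every surface ball $\Delta$ of radius $r$ satisfies*

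$$\|\hat k_1-\hat k_0\|_{p,\Delta}\le C\varepsilon(r).\tag{2}$$

*With no assumption on $\kappa(\infty)$, the same conclusions hold whenever $\varepsilon(r)\le2\eta$.*

Taking $p=2$ gives (1) for every $q_0>2$, with $\beta=1/2$ and $\gamma=\alpha/2$. Theorem A follows from the John–Nirenberg inequality and the next estimate, which requires no smallness. Here $r_0$ is a small structural multiple of $\delta(0)$.

**Theorem B.** *Let $q>1$ and let $\omega_0\in B_q(\sigma)$ with constant $K$. Suppose $0<R\le r_0$ and $\kappa(R)<\infty$. Then $\omega_0$ and $\omega_1$ are mutually absolutely continuous. If $h=d\omega_1/d\omega_0$ and $\Delta$ has radius $r\le R/(4M)$, then*

$$\inf_{c\in\mathbb R}\langle|\log h-c|\rangle_{\Delta,\omega_0}\le C\big(\kappa(R)+\kappa(R)^2+(r/R)^\alpha\big),$$

*where $C$ depends only on $q$, $K$ and the structural constants.*

**On the constants.** The statement in [MPT2] does not list $K$ or $\operatorname{diam}\Omega$ as parameters, but its proof uses both. The threshold comes from Proposition 2.12 there, after $\omega_0$ has been fixed. Lemma 3.2 uses the reverse Hölder constants, and Claim 2 of Lemma 3.4 uses the diameter. Sections 2–5 below therefore prove the theorem with the dependence that the original proof provides. The appendix, which those sections do not use, settles the role of $K$: the constant in (1) must depend on $K$, whereas the threshold can be chosen independently of it.

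**Sources of ideas.** Lemma 1 combines Moser's logarithmic test function with the Donsker–Varadhan dual form of relative entropy. Bogachev, Röckner and Shaposhnikov [BRS] have a related entropy bound for Fokker–Planck equations. Summing boundary Harnack gains over annuli, as we do in Section 5, also occurs in [MPT2].

## 2. Standard facts

The symbols $\lesssim$ and $\approx$ hide structural constants. The letter $C$ may also depend on the parameters in the theorem being proved. For $X\in\Omega$, put $\Delta_X=B(X,2\delta(X))\cap\partial\Omega$, so that $\sigma(\Delta_X)\approx\delta(X)^{n-1}$.

We use the Caccioppoli, Harnack and Poincaré inequalities and Moser's local bound for subsolutions. The continuous Dirichlet problem is solvable in bounded open sets with exterior corkscrews, such as $\Omega$ and $T(Q,r)$. For smooth data the solution lies in $W^{1,2}$. If a solution $u$ in $T(Q,r)$ vanishes continuously on $\Delta(Q,r)$, then $|u|$, extended by zero, is a subsolution in $B(Q,r)$.

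The next three facts concern a single operator $\operatorname{div}A\nabla$, with elliptic measure $\omega$ and Green function $g$ with pole $0$. See [GW, CFMS, JK] and [K, Chapter 1].

**(F1) Green function.** The function $g$ is a positive solution in $\Omega\setminus\{0\}$ that vanishes continuously on $\partial\Omega$, and

$$\int\phi\,d\omega=-\int_\Omega A\nabla g\cdot\nabla\phi\qquad\text{for }\phi\in C_c^\infty(\mathbb R^n\setminus\{0\}).$$

Define $g_\rho\in W_0^{1,2}(\Omega)$ by $\int A\nabla g_\rho\cdot\nabla\phi=\langle\phi\rangle_{B(0,\rho),dX}$ for all $\phi\in W^{1,2}_0(\Omega)$. Then $g_\rho$ is bounded and nonnegative. As $\rho\to0$, it converges to $g$ pointwise and in $W^{1,2}$ outside any neighbourhood of $0$.

**(F2) Size and doubling.** If $s\le10r_0$ and $\delta(X)\le10r_0$, then

$$\sup_{T(Q,s)}g\approx s^{2-n}\omega(\Delta(Q,s))\approx s^{2-n}\omega(\Delta(Q,2s)),\qquad g(X)\approx\delta(X)^{2-n}\omega(\Delta_X).$$

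For every $s>0$ we have $\omega(\Delta(Q,s))\ge c>0$, where $c$ depends only on the structural constants and an upper bound for $|Q|/\min(s,\delta(0))$.

**(F3) Boundary Harnack principle.** Let $R\le10r_0$. If $u,v$ are positive solutions in $T(Q,R)$ that vanish continuously on $\Delta(Q,R)$, then

$$\operatorname*{osc}_{T(Q,r)}\log(u/v)\lesssim(r/R)^\alpha\qquad\text{for }r\le R/M.$$

We also use two real-variable facts. See [S, Chapter II] and [BB, Chapter 3].

**(F4) Carleson embedding.** If $\mu(T(Q,s))\le N\sigma(\Delta(Q,s))$ for all $Q,s$, and $q>1$, then

$$\int_\Omega\langle|f|\rangle_{\Delta_X,\sigma}^q\,d\mu(X)\le C_qN\int|f|^q\,d\sigma.$$

**(F5) John–Nirenberg inequality.** Let $\nu$ be a doubling measure on $\partial\Omega$. There is $C_0$, depending only on its doubling constant, with the following property. If $b$ has $\nu$-mean oscillation at most $\theta$ on all surface balls of radius at most $C_0r$, then every $\Delta$ of radius $r$ satisfies

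$$\big\langle\exp\big(|b-\langle b\rangle_{\Delta,\nu}|/(C_0\theta)\big)\big\rangle_{\Delta,\nu}\le C_0.$$

The position of the pole is not an extra parameter. Indeed, Hölder's inequality gives

$$\frac{\omega_0(S)}{\omega_0(\Delta)}\le K\Big(\frac{\sigma(S)}{\sigma(\Delta)}\Big)^{1/q'}\qquad\text{for }S\subset\Delta,\quad q'=\frac q{q-1}.\tag{3}$$

Take $\Delta=\partial\Omega$ and $S=B(0,2\delta(0))\cap\partial\Omega$. Since $\omega_0(S)\gtrsim1$ by (F2), we get $\operatorname{diam}\Omega\le C\delta(0)$. In particular, by (F2), $\omega_0$ is doubling at all scales with constant $C$.

## 3. The entropy inequality

In this section and the next, $(\omega,g)$ and $(\omega',g')$ belong to matrices $A$ and $A'$. Let

$$\Phi(t)=t-1-\log t\ge0.$$

**Lemma 1.** *Suppose $A=A'$ near $0$. Let $\omega'=h\,\omega+\omega_s$ be the Lebesgue decomposition of $\omega'$ with respect to $\omega$. Then*

$$\int\Phi(h)\,d\omega+\omega_s(\partial\Omega)\ \le\ I:=\frac1{4\lambda}\int_\Omega|A'-A|^2\,\frac{|\nabla g|^2}{g}\,dX.$$

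*Proof.* Assume $I<\infty$, and let $f$ be smooth. Let $w$ be the $A$-solution with boundary values $f$, and let $u$ be the $A'$-solution with boundary values $e^f$. Put $v=\log u$. Then $w-v\in W_0^{1,2}(\Omega)\cap C(\overline\Omega)$.

Testing the equation for $u$ with $g_\rho/u$ gives

$$\int A'\nabla v\cdot\nabla g_\rho=\int g_\rho\,A'\nabla v\cdot\nabla v.$$

By the definition of $g_\rho$ and the equation for $w$, it follows that

$$\langle w-v\rangle_{B(0,\rho),dX}=-\int A\nabla v\cdot\nabla g_\rho\le\int(A'-A)\nabla v\cdot\nabla g_\rho-\lambda\int g_\rho|\nabla v|^2.$$

Let $\rho\to0$, using (F1) and Fatou's lemma. Completing the square gives

$$(A'-A)\nabla v\cdot\nabla g-\lambda g|\nabla v|^2\le\frac{|A'-A|^2|\nabla g|^2}{4\lambda g}.$$

Hence $w(0)-v(0)\le I$, that is,

$$\int f\,d\omega-\log\int e^f\,d\omega'\le I.\tag{4}$$

By approximation, (4) holds for every bounded Borel function $f$.

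For $\tau>0$, take $f=-\log(h+\tau)$, redefined as $-\infty$ on an $\omega$-null set carrying $\omega_s$. Then $\int e^f\,d\omega'\le1$. Applying (4) to $\max(f,-j)$ and letting $j\to\infty$ gives $-\int\log(h+\tau)\,d\omega\le I$. Now let $\tau\downarrow0$, and add the identity $\int(h-1)\,d\omega+\omega_s(\partial\Omega)=0$. ∎

The Carleson condition controls the right-hand side locally.

**Lemma 2.** *If $\omega_0\in B_q(\sigma)$ and $s\le r_0$, then*

$$\int_{T(Q,s)}|E|^2\,\frac{|\nabla g_0|^2}{g_0}\le C\kappa(2s)^2\,\omega_0(\Delta(Q,s)).$$

*Proof.* Let $B_X=B(X,\delta(X)/4)$. For $X\in T(Q,2s)$, Harnack, Caccioppoli and (F2) give

$$\Big\langle|E|^2\frac{|\nabla g_0|^2}{g_0}\Big\rangle_{B_X,dY}\lesssim\frac{a(X)^2g_0(X)}{\delta(X)^2}\lesssim\frac{a(X)^2}{\delta(X)^n}\,\omega_0(\Delta_X).\tag{5}$$

A point $Y$ belongs to $B_X$ whenever $|X-Y|<\delta(Y)/5$. So, by Fubini, the integral in the lemma is at most a constant times

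$$\int\langle k_0\rangle_{\Delta_X,\sigma}\,d\mu(X),\qquad d\mu=\mathbf 1_{T(Q,2s)}\frac{a^2}{\delta}\,dX.$$

The measure $\mu$ satisfies the hypothesis of (F4) with $N\lesssim\kappa(2s)^2$. All the sets $\Delta_X$ involved lie in $\Delta^*=\Delta(Q,6s)$. By Hölder's inequality and (F4), the last integral is at most

$$C\kappa(2s)^2\,\sigma(\Delta^*)\,\|k_0\|_{q,\Delta^*}\le CK\kappa(2s)^2\,\omega_0(\Delta^*).$$

Doubling finishes the proof. ∎

## 4. Changing the coefficients away from a ball

Away from the ball under study we need only the pointwise bound

$$|E(Y)|\lesssim\kappa(2\delta(Y)).\tag{6}$$

It holds because $a\ge|E(Y)|$ on $B(Y,\delta(Y)/5)$, and this ball lies in $T(Q,2\delta(Y))$ when $Q$ is a boundary point nearest to $Y$.

**Lemma 3.** *Let $R\le r_0$. Suppose $A=A'$ outside $T(Q,2R)\setminus T(Q,R)$, and $|A-A'|\le\tau$. Then*

$$\operatorname*{osc}_{T(Q,r)}\log(g'/g)\lesssim\tau\,(r/R)^\alpha\qquad\text{for }r\le R/(2M).$$

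*Proof.* We may assume $0<\tau\le\Lambda$. Put $w=g'-g$, $w_\rho=g'_\rho-g_\rho$ and $G=\sup_{T(Q,4R)}g$. By the definitions of $g_\rho$ and $g_\rho'$,

$$\int A'\nabla w_\rho\cdot\nabla w_\rho=\int(A-A')\nabla g_\rho\cdot\nabla w_\rho.$$

Apply Cauchy–Schwarz, let $\rho\to0$, and use Caccioppoli's inequality. This gives

$$\|\nabla w\|_{L^2(T(Q,R))}\lesssim\tau\|\nabla g\|_{L^2(T(Q,2R))}\lesssim\tau R^{n/2-1}G.$$

The function $|w|$ is a subsolution in $B(Q,R)$ and vanishes on an exterior corkscrew ball. Poincaré's inequality and Moser's bound therefore give $|w|\lesssim\tau G$ on $T(Q,R/2)$.

Let $w^\pm$ be the solutions in $T(Q,R/2)$ with boundary values $\max(\pm w,0)$, and put $u^\pm=w^\pm+\tau g$. These are positive solutions that vanish on $\Delta(Q,R/2)$. They satisfy $u^\pm\lesssim\tau G$ and

$$g'/g=1+u^+/g-u^-/g.$$

By (F2), $g\gtrsim G$ at some point of $T(Q,R/(2M))$. Hence (F3) gives $u^\pm/g\lesssim\tau$ on all of that set, and then $\operatorname{osc}_{T(Q,r)}(u^\pm/g)\lesssim\tau(r/R)^\alpha$.

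Thus, on $T(Q,r)$, we have $g'/g\lesssim1$ and $\operatorname{osc}(g'/g)\lesssim\tau(r/R)^\alpha$. Exchanging $A$ and $A'$ shows that $g'/g\gtrsim1$, so we may pass to logarithms. ∎

**Lemma 4.** *Let $r\le r_0$. Suppose $A=A'$ on $T(Q,r)$ and $\operatorname{osc}_{T(Q,r)}\log(g'/g)\le\theta$. Then $\omega'=\varphi\,\omega$ on $\Delta(Q,r)$, where $\operatorname{osc}\log\varphi\le\theta$.*

*Proof.* Choose $c>0$ with $cg\le g'\le ce^\theta g$ on $T(Q,r)$. The nonnegative functions $g'-cg$ and $ce^\theta g-g'$, extended by zero, are subsolutions in $B(Q,r)$. By the formula in (F1), this says that $c\,\omega\le\omega'\le ce^\theta\omega$ on $\Delta(Q,r)$. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

Fix $\Delta=\Delta(Q,r)$ and put $s=2Mr\le R/2$. Choose $J\ge0$ with $R/4<2^Js\le R/2$. For $0\le j\le J$, define

$$A^{(j)}=\begin{cases}A_1&\text{on }T(Q,2^js),\\ A_0&\text{elsewhere.}\end{cases}$$

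Let $\omega^{(j)}$ and $g^{(j)}$ be its elliptic measure and Green function.

*From $\omega_0$ to $\omega^{(0)}$.* Write the Lebesgue decomposition $\omega^{(0)}=h_0\,\omega_0+\omega_s$. Since $\Phi\ge0$, we may restrict the integral in Lemma 1 to $\Delta$. Lemma 2 and doubling then give

$$\langle\Phi(h_0)\rangle_{\Delta,\omega_0}+\frac{\omega_s(\Delta)}{\omega_0(\Delta)}\le H:=C\kappa(R)^2.\tag{7}$$

*From $\omega^{(0)}$ to $\omega_1$.* For $j<J$, Lemma 3 and (6) give

$$\operatorname*{osc}_{T(Q,r)}\log\frac{g^{(j+1)}}{g^{(j)}}\lesssim2^{-j\alpha}\kappa(R).$$

Since $A^{(J)}=A_1$ on $T(Q,2^Js)$, (F3) gives $\operatorname{osc}_{T(Q,r)}\log(g_1/g^{(J)})\lesssim(r/R)^\alpha$. Adding these bounds and applying Lemma 4, we obtain

$$\omega_1=\varphi\,\omega^{(0)}\ \text{ on }\Delta,\qquad\operatorname*{osc}_\Delta\log\varphi\lesssim\kappa(R)+(r/R)^\alpha.\tag{8}$$

*Absolute continuity.* By (7) and Jensen's inequality, $\langle h_0\rangle_{\Delta,\omega_0}\ge e^{-1-H}$. So the singular mass of $\omega^{(0)}$ on $\Delta$ is at most $He^{1+H}$ times its absolutely continuous mass. By (8), the corresponding ratio for $\omega_1$ is bounded uniformly over all small surface balls.

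By the differentiation theorem for Radon measures, this ratio tends to infinity at almost every point with respect to the singular part of $\omega_1$. That part is therefore zero. On $\Delta$ we now have $h=\varphi h_0$, which is positive $\omega_0$-a.e. by (7). Hence also $\omega_0\ll\omega_1$.

*The estimate.* The elementary inequality $e^x-1-x\ge\frac13\min(x^2,|x|)$ gives $|\log t|\le\sqrt{3\Phi(t)}+3\Phi(t)$. By (7) and Cauchy–Schwarz,

$$\langle|\log h_0|\rangle_{\Delta,\omega_0}\le\sqrt{3H}+3H.$$

Since $\log h=\log\varphi+\log h_0$ on $\Delta$, this and (8) prove the theorem. ∎

### Proof of Theorem A

*Step 1: radii with $\varepsilon(r)\le2\eta$.* If $\eta$ is small, then so is $r$, and Theorem B with $R=\sqrt r$ applies to all surface balls of radius at most $C_0r$. It shows that $\omega_1\ll\sigma$, and that $\log h$ has $\omega_0$-mean oscillation at most $C\varepsilon(r)$ on these balls.

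Put $b=\log h-\langle\log h\rangle_{\Delta,\omega_0}$. By (F5), there is $C_1$ such that

$$\big\langle e^{|b|/(C_1\varepsilon(r))}\big\rangle_{\Delta,\omega_0}\le C_0.$$

Let $m=p(q-1)/(q-p)$ and $t=mC_1\varepsilon(r)$. Choose $\eta$ so small that $t\le1$. By convexity, $|e^b-1|\le e^{|b|}-1\le te^{|b|/t}$. Therefore

$$\langle|e^b-1|^m\rangle_{\Delta,\omega_0}^{1/m}\le C\varepsilon(r).$$

Since $\frac1p=\frac1m+\frac{1-1/m}q$, Hölder's inequality gives

$$\|(e^b-1)\hat k_0\|_{p,\Delta}\le\langle|e^b-1|^m\rangle_{\Delta,\omega_0}^{1/m}\,\|\hat k_0\|_{q,\Delta}^{1-1/m}\le C\varepsilon(r).$$

Finally, $\hat k_1=e^b\hat k_0/Z$ with $Z=\langle e^b\rangle_{\Delta,\omega_0}$. We have $Z\ge1$ by Jensen's inequality, and $Z\le1+C\varepsilon(r)$ by the bound above. Hence

$$\|\hat k_1-\hat k_0\|_{p,\Delta}\le\|(e^b-1)\hat k_0\|_{p,\Delta}+(Z-1)K\le C\varepsilon(r).$$

*Step 2: the remaining radii.* Suppose $\kappa(\infty)\le\eta$. Step 1 covers all $r\le r_1:=\eta^{2/\alpha}$. For $r>r_1$ we have $\varepsilon(r)\ge\eta$, so it suffices to show that $\|\hat k_1\|_{p,\Delta}\le C$.

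Cover $\partial\Omega$ by at most $C$ surface balls of radius $r_1$. Applying Step 1 to each gives $\int k_1^p\,d\sigma\le C$. Since $\omega_1(\Delta)\ge1/C$ by (F2), the bound follows. ∎

This completes the proof of (1).

**Remark.** The VMO results follow as well. Suppose $\omega_0\ll\sigma$, $\log k_0\in\mathrm{VMO}(\sigma)$ and $\kappa(0+)=0$. By John–Nirenberg, $\omega_0$ lies in every $B_q(\sigma)$ and $\mathrm{VMO}(\omega_0)=\mathrm{VMO}(\sigma)$. Theorem B with $R=\sqrt r$ puts $\log(k_1/k_0)$ in this space, so $\log k_1\in\mathrm{VMO}(\sigma)$.

## Appendix. The role of the reverse Hölder constant

### A.1. The constant in (1) must depend on $K$

We use quasiconformal pullbacks, as in [CFK]. Let $\Omega$ be the unit disc. Let $f_N$ be the orientation-preserving circle diffeomorphism that fixes $1$ and has $|f_N'(x)|$ proportional to $(|x-1|+1/N)^{-1/2}$. These maps are uniformly quasisymmetric. By the Beurling–Ahlfors theorem, they extend to uniformly quasiconformal self-maps of the disc fixing $0$.

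For small $t>0$, let $\Psi$ be a diffeomorphism of the closed disc that fixes $0$, equals $(z-t)/(1-tz)$ for $|z|\ge1/2$, and is $O(t)$-close to the identity in $C^1$. Let $L_0$ and $L_1$ be the pullbacks of the Laplacian by $f_N$ and $\Psi\circ f_N$. They are elliptic uniformly in $N$.

The difference $E$ is $O(t)$ and is supported in $f_N^{-1}(\{|z|\le1/2\})$. By equicontinuity, these sets lie in a fixed compact subset of the disc. Thus $\kappa(\infty)=O(t)$ uniformly in $N$. Also, $k_0=|f_N'|/2\pi$ belongs to every $B_q$, and $k_1=(|\Psi'|\circ f_N)\,k_0$.

Fix $t$ and an arc $\Delta$ centred at $1$, and let $N\to\infty$. Then $\omega_0$ converges to a measure with no atoms and full support. On the other hand, $\|\hat k_0\|_{2,\Delta}\to\infty$, and the normalized mass of $k_0^2$ concentrates at $1$. On the circle, $|\Psi'|$ has a strict maximum at $1$. Therefore

$$\frac{\|\hat k_1\|_{2,\Delta}}{\|\hat k_0\|_{2,\Delta}}\longrightarrow\frac{|\Psi'(1)|}{\lim_N\langle|\Psi'|\circ f_N\rangle_{\Delta,\omega_0}}>1.$$

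So $\|\hat k_1\|_{2,\Delta}-\|\hat k_0\|_{2,\Delta}\to\infty$, and (1) cannot hold with $C$ independent of $K$.

### A.2. The threshold need not depend on $K$

The proof in [MPT2] does not give this refinement. For it we borrow Dahlberg's idea [D] of differentiating along a segment of operators.

**Proposition.** *In Theorem A, the hypothesis $\kappa(\infty)\le\eta$ can be replaced by $\kappa(\infty)\le\eta_0$, where $\eta_0$ depends only on $p,q$ and the structural constants.*

We use two more classical facts from [CFMS, JK]. Let $\delta(X)\le r_0$, and let $\hat X$ be a boundary point nearest to $X$.

- *Boundary decay.* There is a structural $c>0$ such that every solution $u\ge0$ in $\Omega$ vanishing continuously on $\Delta_X$ satisfies $u\le u(X)/2$ on $T(\hat X,c\delta(X))$.
- *Change of pole.* The elliptic measure with pole $X$ satisfies $d\omega^X/d\omega\lesssim1/\omega(\Delta_X)$ on $\Delta_X$.

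*Proof.* Write $\kappa=\kappa(\infty)$, and assume $0<\kappa\le1$. It suffices to prove $\|\hat k_1\|_{p,\Delta}\le C$ for $\Delta=\Delta(Q,r)$ with $r$ small. The covering in Step 2 then extends this bound to all radii, and it implies (2) whenever Step 1 does not apply.

*Reductions.* Put $s=Mr$. Let $P$ be a corkscrew point for $\Delta(Q,Ns)$, where $N$ is a large structural constant. Move the pole to $P$, and replace $E$ by $E\mathbf 1_{T(Q,s)}$. By (F3) and the proof of Lemma 4, the normalized restrictions of $\omega_0$ and $\omega_1$ to $\Delta$ change only by structural factors. The standard facts now apply with pole $P$ at all scales used below, and $\Delta$ has elliptic measure $\approx1$.

If $A=A'$ near $P$, and $U,U'$ are the corresponding solutions with the same smooth data, then (F1) gives

$$U'(P)-U(P)=\int(A-A')\nabla U'\cdot\nabla g.\tag{9}$$

We further multiply $E$ by $\mathbf 1_{\{\delta>d\}}$, with $d>0$. By (9), the resulting elliptic measures converge weakly to the untruncated one as $d\to0$. So an $L^p$ bound uniform in $d$ is enough. We keep the original $a$ and $\kappa$.

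Let $D=\{X\in T(Q,2s):\delta(X)>d/2\}$. Let $\chi$ equal $1$ on $[0,2]$, vanish on $[3,\infty)$, and be linear in between. Define the continuous function

$$V(x)=\int_D\chi\Big(\frac{|x-X|}{\delta(X)}\Big)\frac{a(X)^2}{\delta(X)^n}\,dX,\qquad x\in\partial\Omega.$$

On a surface ball of radius $\rho$, the region $\delta<\rho$ contributes $\lesssim\kappa^2$ to the $\sigma$-mean of $V$, by Fubini. For $j\ge0$, the region $2^j\rho\le\delta<2^{j+1}\rho$ contributes $\lesssim2^{-j}\kappa^2$ to its oscillation. Thus $\|V\|_{\mathrm{BMO}(\sigma)}\lesssim\kappa^2$. Fubini also gives $\langle V\rangle_{\Delta,\sigma}\lesssim\kappa^2$. By (F5), for a structural $c_1>0$,

$$\sigma(\{x\in\Delta:V(x)\ge j\kappa^2\})\lesssim e^{-c_1j}\sigma(\Delta).\tag{10}$$

*A differential inequality.* Let $F$ be smooth, with $0<F\le e^{-V/\kappa}$ on $\partial\Omega$. For $0\le t\le1$, let $\omega,g$ belong to $A_0+tE$, and let $U$ be its solution with data $F$. Put

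$$y(t)=U(P)=\int F\,d\omega,\qquad \mathcal E=\int_\Omega g\,\frac{|\nabla U|^2}U.$$

By the energy estimate, $U$ depends continuously on $t$ in $W^{1,2}$. So (9) gives $y'=-\int E\nabla U\cdot\nabla g$. Cauchy–Schwarz, Harnack's inequality for $U$, and the argument for (5) yield

$$|y'|^2\lesssim\mathcal E\int_DU(X)\,\omega(\Delta_X)\,\frac{a(X)^2}{\delta(X)^n}\,dX.\tag{11}$$

To bound $\mathcal E$, let $w\le0$ be the solution with data $F\log F$. Apply the definition of $g_\rho$ to $w-U\log U$, and test the equation for $U$ with $g_\rho(1+\log U)$. As in Lemma 1, we obtain

$$\lambda\mathcal E\le w(P)-y\log y\le y\log(1/y).$$

To bound the other factor, fix $X\in D$, and let $Y$ be a corkscrew point for $\Delta(\hat X,c\delta(X))$. Split $F$ into its parts on and off $\Delta_X$. Change of pole and Harnack's inequality apply to the first part, and boundary decay applies to the second. They give

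$$U(Y)-\tfrac12U(X)\lesssim\langle F\rangle_{\Delta_X,\omega}.$$

Let $W_X=\{Z\in\Omega:|Z-X|\le C_2\delta(X),\ \delta(Z)\ge\delta(X)/C_2\}$, with $C_2$ a large structural constant. The Poincaré and Moser inequalities along a Harnack chain from $X$ to $Y$, followed by Harnack's inequality and (F2), give

$$|U(X)-U(Y)|^2\lesssim\delta(X)^{2-n}\int_{W_X}|\nabla U|^2\lesssim\frac{U(X)}{\omega(\Delta_X)}\int_{W_X}g\,\frac{|\nabla U|^2}U.$$

The last two displays and Young's inequality imply

$$U(X)\,\omega(\Delta_X)\lesssim\int_{\Delta_X}F\,d\omega+\int_{W_X}g\,\frac{|\nabla U|^2}U.$$

By (6), $a\lesssim\kappa$. Fubini therefore bounds the integral in (11) by a structural multiple of $\int VF\,d\omega+\kappa^2\mathcal E$. By the choice of $F$ and Jensen's inequality,

$$\int VF\,d\omega\le\kappa\int F\log(1/F)\,d\omega\le\kappa\,y\log(1/y).$$

Hence $|y'|\le C_3\sqrt\kappa\,y\log(1/y)$, with $C_3$ structural. Integrating over $[0,1]$ gives

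$$\int F\,d\omega_1\le\Big(\int F\,d\omega_0\Big)^\theta,\qquad\theta=e^{-C_3\sqrt\kappa}.\tag{12}$$

By approximation, (12) holds for all Borel $F$ with $0\le F\le e^{-V/\kappa}$.

*Conclusion.* Let $S\subset\Delta$ be a Borel set, and put $\xi=\sigma(S)/\sigma(\Delta)$. For $j\ge0$, apply (12) to $F=e^{-(j+1)\kappa}\mathbf 1_{S_j}$, where $S_j=S\cap\{j\kappa^2\le V<(j+1)\kappa^2\}$. Using (3) and (10), we get

$$\omega_1(S)\le C\sum_{j\ge0}e^{j\kappa}\min(\xi,e^{-c_1j})^{\theta/q'}.$$

Let $\ell=(p+q)/2$, so that $1/\ell'<1/q'$. If $\kappa$ is small in terms of $p,q,c_1,C_3$ only, the sum is at most $C\xi^{1/\ell'}$. Thus $\hat k_1$ is bounded in weak $L^\ell$ for normalized surface measure on $\Delta$, and hence in $L^p$. ∎

## References

[AHMT] M. Akman, S. Hofmann, J. M. Martell, T. Toro, *Perturbation of elliptic operators in 1-sided NTA domains satisfying the capacity density condition*, arXiv:1901.08261.

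[BB] A. Björn, J. Björn, *Nonlinear Potential Theory on Metric Spaces*, European Mathematical Society, 2011.

[BRS] V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, *Distances between transition probabilities of diffusions and applications to nonlinear Fokker–Planck–Kolmogorov equations*, J. Funct. Anal. 271 (2016).

[CFK] L. Caffarelli, E. Fabes, C. Kenig, *Completely singular elliptic-harmonic measures*, Indiana Univ. Math. J. 30 (1981).

[CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981).

[CHM] J. Cavero, S. Hofmann, J. M. Martell, *Perturbations of elliptic operators in 1-sided chord-arc domains. Part I*, Trans. Amer. Math. Soc. 371 (2019).

[CHMT] J. Cavero, S. Hofmann, J. M. Martell, T. Toro, *Perturbations of elliptic operators in 1-sided chord-arc domains. Part II*, Trans. Amer. Math. Soc. 373 (2020).

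[D] B. Dahlberg, *On the absolute continuity of elliptic measures*, Amer. J. Math. 108 (1986).

[E] L. Escauriaza, *The $L^p$ Dirichlet problem for small perturbations of the Laplacian*, Israel J. Math. 94 (1996).

[FKP] R. Fefferman, C. Kenig, J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991).

[FP] J. Feneuil, B. Poggi, *Generalized Carleson perturbations of elliptic operators and applications*, arXiv:2011.06574.

[GW] M. Grüter, K.-O. Widman, *The Green function for uniformly elliptic equations*, Manuscripta Math. 37 (1982).

[JK] D. Jerison, C. Kenig, *Boundary behavior of harmonic functions in non-tangentially accessible domains*, Adv. Math. 46 (1982).

[K] C. Kenig, *Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems*, CBMS 83, American Mathematical Society, 1994.

[LYYYZ] X. Lin, D. Yang, S. Yang, W. Yuan, Y. Zhang, *A counterexample to the necessity of the vanishing Carleson condition for VMO Poisson kernels*, arXiv:2606.16798.

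[MPT1] E. Milakis, J. Pipher, T. Toro, *Harmonic analysis on chord arc domains*, J. Geom. Anal. 23 (2013).

[MPT2] E. Milakis, J. Pipher, T. Toro, *Perturbations of elliptic operators in chord arc domains*, Contemp. Math. 612 (2014); arXiv:1210.5591. Numbering follows the arXiv version.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
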